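# Exactly which surge earnings are incentive compatible?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garg and Nazerzadeh gave a sufficient condition under which a two-state ride-hailing market admits driver payments that meet prescribed earnings rates and make it optimal to accept every trip. We solve this problem exactly for any finite number of states. The implementable earnings vectors form an explicit simplicial cone, and we describe all the payment rules that implement them. For two states we find the exact threshold. It is always strictly below the known one, and the gap can be arbitrarily close to 1. For $n$ states with loads at most $\rho$, we prove that every earnings vector with
$$\frac{\min_iR_i}{\max_iR_i}\ \ge\ 1-\frac1{1+\rho+\dots+\rho^{n-1}}$$
is implementable, and that this is best possible for every $n$ and $\rho$. When trip lengths do not depend on the state, we give bounds independent of $n$. For targets that are not implementable, we find payments that minimize the gain from rejecting trips.

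## 1. Model and previous results

We use the model of Garg and Nazerzadeh [GN], with $n\ge2$ states in place of two.

The state $X_t\in\{1,\dots,n\}$ is an irreducible continuous-time Markov chain. It has generator $G$, transition matrices $P_t=e^{tG}$, and stationary row vector $p$. In state $i$, requests arrive at rate $\lambda_i>0$, with independent lengths drawn from a law $F_i$ on $(0,\infty)$ of finite mean. Put
$$\nu_i=\lambda_iF_i,\qquad \rho_i=\int\tau\,d\nu_i,\qquad T_i=1+\rho_i .$$
We call $\rho_i$ the *load* of state $i$.

An open driver sees the length $\tau$ of each request and accepts or rejects it. If she accepts in state $i$, she is paid $w_i(\tau)$ and is busy for time $\tau$. A *payment rule* $w$ consists of nonnegative $\nu_i$-integrable functions $w_i$. Its per-state earnings rates are
$$R_i(w)=\frac1{T_i}\int w_i\,d\nu_i .$$

A policy $\sigma$ may be randomized and may depend on the whole history. It is *stationary* if it accepts with a probability $\sigma_i(\tau)$ that depends only on the current state and the length. Let $\mathrm{Pay}(t)$ be the pay for trips accepted by time $t$, and define
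$$J(w,\sigma)=\limsup_{t\to\infty}\frac{\mathbb E\,\mathrm{Pay}(t)}t,\qquad J^*(w)=\sup_\sigma J(w,\sigma).$$
For stationary policies, $J$ equals the almost sure earnings rate used in [GN], by the renewal-reward theorem.

A rule is *incentive compatible* (IC) if accepting everything attains $J^*(w)$. It is *strictly IC* if, in addition, no other stationary policy does, up to null sets. A target vector $R$ is *(strictly) implementable* if $R=R(w)$ for some (strictly) IC rule $w$.

### The best previous result

For $n=2$, let $\alpha=G_{12}$ and $\beta=G_{21}$. The transition probabilities are
$$q_{12}(\tau)=\frac{\alpha}{\alpha+\beta}\big(1-e^{-(\alpha+\beta)\tau}\big),\qquad q_{21}(\tau)=\frac{\beta}{\alpha+\beta}\big(1-e^{-(\alpha+\beta)\tau}\big).$$
Set
$$Q_1=\alpha+\int q_{12}\,d\nu_1,\quad Q_2=\beta+\int q_{21}\,d\nu_2,\quad D=\alpha T_1-Q_1,\quad B=\alpha T_2+Q_2 .$$
Here $D>0$, because $q_{12}(\tau)<\alpha\tau$.

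The main theorem of [GN] (their Theorem 3) concerns two states and stationary policies. It gives strictly IC payments of the form $w_i(\tau)=m_i\tau+z_iq_{ij}(\tau)$ whenever
$$C<\frac{R_1}{R_2}<1,\qquad C=1-\frac{Q_2D+Q_1B}{T_1(Q_2D+\alpha B)} .$$
For smaller ratios, it gives payments under which the driver accepts all surge trips and accepts non-surge trips up to an unspecified length. The authors remark that IC is impossible for sufficiently small ratios, but do not locate the threshold. They do not treat more than two states.

I know of no later improvement in this model. Ma, Fang and Parkes [MFP] obtain IC prices in a deterministic finite-horizon network. Cashore, Frazier and Tardos [CFT] obtain asymptotically IC prices in a stochastic finite-horizon network. Both papers study welfare maximization, rather than the set of attainable per-state earnings.

Pricing a trip by its opportunity cost is an idea used in [GN, §4.3] and [MFP]. The pointwise test in Theorem 1(i) below is a form of the standard average-reward optimality condition [P, Ch. 11]. We prove it directly.

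## 2. New results

Vector inequalities are coordinatewise. For $v\in\mathbb R^n$, define
$$c^v_i(\tau)=\int_0^\tau(P_sv)_i\,ds=\mathbb E_i\int_0^\tau v(X_s)\,ds .$$
Thus $c_i^v(\tau)$ is the expected value of the time a trip uses, if a unit of time in state $j$ is worth $v_j$. Define
$$A_{ij}=\int\!\!\int_0^\tau P_s(i,j)\,ds\,\nu_i(d\tau),\qquad M=I+A,\qquad K_{ij}=M_{ij}/T_i .$$
Then $(Av)_i=\int c_i^v\,d\nu_i$, row $i$ of $A$ sums to $\rho_i$, and $K$ is a stochastic matrix.

**Theorem 1 (all IC rules, for any number of states).** The matrix $K$ is invertible.

(i) A rule $w$ is IC if and only if $w_i\ge c_i^v$ holds $F_i$-a.e. for every $i$, where $v=K^{-1}R(w)$. It is strictly IC if and only if these inequalities are strict a.e.

(ii) A target $R$ is implementable if and only if $K^{-1}R\ge0$. It is strictly implementable if and only if $K^{-1}R>0$.

(iii) If $v=K^{-1}R\ge0$, the IC rules with target $R$ are exactly the rules $w_i=c_i^v+s_i$ with $s_i\ge0$ a.e. and $\int s_i\,d\nu_i=v_i$. One of them is the continuous, nondecreasing rule
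$$w_i^v(\tau)=c_i^v(\tau)+\frac{v_i}{\rho_i}\,\tau,\tag{1}$$
which is strictly IC when $v>0$.

For two states, write $\theta_i=Q_i/T_i$ and
$$g=\frac{\theta_2R_1+\theta_1R_2}{\theta_1+\theta_2},\qquad z=\frac{R_2-R_1}{\theta_1+\theta_2}.$$

**Theorem 2 (the exact two-state threshold).** Let $n=2$ and $0<R_1<R_2$.

(i) The target $R$ is implementable if and only if
$$\frac{R_1}{R_2}\ \ge\ C^*:=\frac{\alpha-\theta_1}{\alpha+\theta_2}.$$
In that case it is implemented by the following rule, which has the form used in [GN]:
$$w_1(\tau)=\Big(g+\frac{g-\alpha z}{\rho_1}\Big)\tau-z\,q_{12}(\tau),\qquad w_2(\tau)=\Big(g+\frac{g+\beta z}{\rho_2}\Big)\tau+z\,q_{21}(\tau).$$
This rule is strictly IC when $R_1/R_2>C^*$.

(ii) In every market, $0<C^*<C$. The supremum of $C-C^*$ over markets is $1$.

(iii) Suppose both $F_i$ have full support. Let $w_1=m_1\tau$ and $w_2=m_2\tau+a$ have earnings vector $R$, with $m_2\ge m_1$ and $a\ge0$. This rule is IC if and only if $m_1\ge g$ and
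$$a\ge\frac{\beta z}{\alpha+\beta}\,(1-\xi+\xi\log\xi),\qquad \xi=\min\Big\{1,\frac{m_2-g}{\beta z}\Big\},$$
where $0\log0=0$.

Part (iii) covers both multiplicative surge ($a=0$) and additive surge ($m_1=m_2$), which [GN] compare numerically.

As an illustration, take the example in Figure 2 of [GN]. It has $\lambda_1=\lambda_2=12$, $\alpha=1$, $\beta=4$, and Weibull lengths of shape 2 and mean $1/3$. Then $T_i=5$, $Q_1\approx2.778$ and $Q_2\approx11.11$, so $C\approx0.660$ and $C^*\approx0.138$. The earlier theorem covers surge ratios $R_2/R_1$ up to about $1.52$. The true limit is about $7.25$.

We next ask which targets are implementable regardless of how surge evolves. Let $\|\cdot\|$ denote the sup norm and its operator norm, and put
$$b=\tfrac12\big(1+\|K^{-1}\|\big).$$

**Theorem 3 (universal thresholds).** In any market, every positive target with
$$\min_iR_i\big/\max_iR_i\ \ge\ 1-1/b$$
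is implementable. No smaller nonnegative threshold has this property.

Fix $\rho>0$. Over markets with all $\rho_i\le\rho$ and arbitrary $G$, the supremum of $b$ is as follows.

| | Class of markets | Supremum of $b$ |
|---|---|---|
| (a) | $n$ states | exactly $1+\rho+\dots+\rho^{n-1}$ |
| (b) | any $n$, all $F_i$ equal | between $e^{\rho/3}$ and $e^\rho$ |
| (c) | any $n$, all $F_i$ equal, all $\lambda_i$ equal | between $\frac1\pi(1+\rho+\frac{\rho^2}2)$ and $1+\rho+\frac{\rho^2}2$ |
| (d) | any $n$, all $F_i$ equal to one exponential law | exactly $1+\rho$ |

As $n\to\infty$, the threshold in (a) tends to $\min\{\rho,1\}$. So a nontrivial guarantee for all markets with loads at most $\rho$ exists exactly when $\rho<1$, that is, when the utilization $\rho/(1+\rho)$ is below one half.

Finally, we treat targets that may not be implementable. Call a stationary policy *blind* if $\sigma_i(\tau)$ does not depend on $\tau$. The earnings of a blind policy depend on $w$ only through $R=R(w)$, as (4) below shows. Let $J_{\rm blind}(R)$ be their supremum.

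**Theorem 4 (arbitrary targets).**

(i) For every $R\ge0$,
$$\min_{w:\,R(w)=R}J^*(w)=\min\{pv:\ v\ge0,\ Kv\ge R\}=J_{\rm blind}(R).$$
In particular, $R$ is implementable if and only if accepting everything is optimal among blind policies. In this sense, hiding trip lengths does not enlarge the implementable set.

(ii) Let $n=2$, let $F_1$ be atomless, and let $0<R_1<C^*R_2$. Put $\phi(\tau)=\int_0^\tau q_{12}(s)\,ds$, and choose $t^*$ such that
$$\int_0^{t^*}\phi\,dF_1=\frac{R_1}{C^*R_2}\int_0^\infty\phi\,dF_1 .$$
Under some rule attaining the minimum in (i), it is optimal to accept all surge trips and exactly the non-surge trips of length at most $t^*$. Under no rule with target $R$ does an optimal stationary policy accept all surge requests and more than a fraction $F_1(t^*)$ of non-surge requests.

## 3. Proof of Theorem 1

**Lemma 5.** The following hold even if some of the measures $\nu_i$ are zero. The matrix $M$ is invertible, the row vector $y=pM^{-1}$ is strictly positive, and $\sum_iy_iT_i=1$.

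*Proof.* Since $\int_0^\tau P_sG\,ds=P_\tau-I$,
$$(MG)_{ij}=G_{ij}+\int\big(P_\tau(i,j)-\delta_{ij}\big)\,\nu_i(d\tau).$$
The rows of $MG$ sum to zero, and its off-diagonal entries are at least those of $G$. So $MG$ is an irreducible generator. Its left kernel is spanned by a positive vector $y$, which we normalize by $\sum y_iT_i=1$.

Now $(yM)G=0$ and $yM\mathbf 1=1$, so $yM=p$. If $xM=0$, then $xMG=0$, so $x=ky$ for a scalar $k$. Then $0=xM=kp$, so $x=0$. Hence $M$ is invertible. ∎

For a general policy, let $O_s$ indicate that the driver is open just before time $s$. Let $\sigma_s(\tau)$ be the probability, given the past, that she would accept a request of length $\tau$ at time $s$.

**Lemma 6.** For every rule $w$, every policy, and every $v\in\mathbb R^n$,
$$\mathbb E\,\mathrm{Pay}(t)=t\,pv+\mathbb E\int_0^tO_s\Big[\int\sigma_s\,\big(w_{X_s}-c^v_{X_s}\big)\,d\nu_{X_s}-v(X_s)\Big]ds+o(t).\tag{2}$$

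*Proof.* Apply the compensation formula to the point process of requests. The term containing $w$ equals $\mathbb E\,\mathrm{Pay}(t)$. The term containing $c^v$ is the expected sum of $c^v$ over trips accepted by time $t$. By the strong Markov property at the acceptance times, this is the expected integral of $v(X_s)$ over those trips.

Those trips and the open time partition $[0,t]$, except that the last trip may extend past $t$. For every $L>0$, the expected overhang is at most
$$L+t\sum_i\int_{\tau>L}\tau\,d\nu_i .$$
So the expected overhang is $o(t)$. The two subtracted terms in (2) therefore add up to $\mathbb E\int_0^tv(X_s)\,ds+o(t)$, which is $t\,pv+o(t)$. ∎

For a stationary policy $\sigma$, let $M^\sigma$ be the matrix $M$ built from the measures $\sigma_i\nu_i$. By Lemma 5, $y^\sigma:=p(M^\sigma)^{-1}$ is strictly positive.

Let $\bar y_i(t)$ be the expected fraction of $[0,t]$ spent open in state $i$. Taking $w=0$ in (2) gives $\bar y(t)M^\sigma v\to pv$ for every $v$. Hence $\bar y(t)\to y^\sigma$. For every $w$ and $v$, it follows that
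$$J(w,\sigma)=pv+\sum_iy_i^\sigma\Big[\int\sigma_i\,(w_i-c_i^v)\,d\nu_i-v_i\Big].\tag{3}$$
With $v=0$, this reads
$$J(w,\sigma)=\sum_iy_i^\sigma\int\sigma_iw_i\,d\nu_i .\tag{4}$$

*Proof of Theorem 1.* The matrix $K$ is invertible by Lemma 5. The equation $Kv=R(w)$ is equivalent to
$$\int(w_i-c_i^v)\,d\nu_i=v_i\qquad\text{for all }i.\tag{5}$$
For this $v$, equation (3) becomes
$$J(w,\sigma)=pv-\sum_iy_i^\sigma\int(1-\sigma_i)(w_i-c_i^v)\,d\nu_i .\tag{6}$$
In particular, accepting everything earns $pv$.

Suppose $w\ge c^v$ a.e. By (5), the bracket in (2) is nonpositive under every policy. So no policy earns more than $pv$, and $w$ is IC.

Suppose instead that $w_i<c_i^v$ on a set of positive $F_i$-measure. By (6) and $y^\sigma>0$, rejecting just that set earns more than $pv$. So $w$ is not IC.

When $w\ge c^v$, equation (6) shows that a stationary policy is optimal exactly when it rejects only trips with $w_i=c_i^v$, up to null sets. This completes (i).

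By (i) and (5), an IC rule has $v\ge0$, and a strictly IC rule has $v>0$. In both cases $s=w-c^v$ has the properties stated in (iii).

Conversely, let $v\ge0$ and let $s$ be as in (iii). Then $c^v+s$ is nonnegative a.e. It has target $Kv$ by (5), and it is IC by (i). The choice $s_i=v_i\tau/\rho_i$ gives (1), and this $s$ is positive when $v>0$. This proves (ii) and (iii). ∎

## 4. Proof of Theorem 2

**(i)** Put $v=(g-\alpha z,\ g+\beta z)^{\top}$. The vector $(-\alpha,\beta)^\top$ is an eigenvector of $G$ with eigenvalue $-(\alpha+\beta)$. Hence
$$c_1^v(\tau)=g\tau-zq_{12}(\tau),\qquad c_2^v(\tau)=g\tau+zq_{21}(\tau).\tag{7}$$
It follows that $Kv=(g-z\theta_1,\ g+z\theta_2)^\top=R$. Clearly $v_2>0$, and
$$v_1=\frac{(\alpha+\theta_2)R_1-(\alpha-\theta_1)R_2}{\theta_1+\theta_2}.\tag{8}$$
Theorem 1 now gives the threshold, and (1) is the stated rule.

**(ii)** Using $\alpha T_1-Q_1=D$, we can write
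$$C^*=\frac{DT_2}{T_1B}>0,\qquad C=\frac{D\,(T_1Q_2+\alpha T_2)}{T_1(Q_2D+\alpha B)} .$$
Since $BT_1-DT_2=Q_2T_1+Q_1T_2$,
$$C-C^*=\frac{DQ_2\,(Q_2T_1+Q_1T_2)}{T_1B\,(Q_2D+\alpha B)}>0 .$$
Let $\alpha\downarrow0$ with the other primitives fixed. Then
$$\frac D\alpha\to d:=\int\Big(\tau-\frac{1-e^{-\beta\tau}}\beta\Big)d\nu_1>0,\qquad C^*\to0,\qquad C\to\frac d{1+d}.$$
The number $d$ is proportional to $\lambda_1$, so it can be arbitrarily large. Since $C<1$, the supremum of $C-C^*$ is 1.

**(iii)** By Theorem 1(i), continuity and full support, the rule is IC exactly when it dominates (7) for all $\tau>0$.

In state 1, the ratio $c_1^v(\tau)/\tau$ is below $g$ and tends to $g$ as $\tau\to\infty$. So the condition is $m_1\ge g$.

In state 2, the condition is
$$a\ge\sup_{\tau>0}\big[zq_{21}(\tau)-(m_2-g)\tau\big].$$
The bracket vanishes at $0$ and has derivative $\beta ze^{-(\alpha+\beta)\tau}-(m_2-g)$. Given $m_2\ge m_1\ge g$, the supremum occurs at $e^{-(\alpha+\beta)\tau}=\xi$, as a limit if $\xi\in\{0,1\}$. Substituting gives the formula. ∎

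## 5. Proof of Theorem 3

The rows of $K^{-1}$ sum to 1. If the positive entries of row $i$ sum to $b_i$, its negative entries sum to $1-b_i$. Hence $\max_ib_i=b$. For $\kappa\in[0,1]$,
$$\min_{R\in[\kappa,1]^n}(K^{-1}R)_i=\kappa b_i+1-b_i .$$
This is nonnegative for all $i$ exactly when $\kappa\ge1-1/b$. With Theorem 1(ii), this proves the first assertion.

It remains to estimate $\|K^{-1}\|$. For the upper bounds, fix any real vector $R$ with $\|R\|\le1$ and put $v=K^{-1}R$, so that
$$v_i+(Av)_i=(1+\rho_i)R_i .\tag{9}$$
For the lower bounds, we use $\|K^{-1}\|\ge\|v\|/\|Kv\|$ with suitable test vectors $v$.

### 5.1. Part (a)

The next lemma uses the sign argument for $P_0$-matrices due to Fiedler and Pták [FP].

**Lemma 7.** For every nonzero $x\in\mathbb R^n$, there is an $i$ with $x_i\ne0$ and $x_i(Ax)_i\ge0$.

*Proof.* Suppose not. Set $t_i=-x_i/(Ax)_i>0$ when $x_i\ne0$, and $t_i=0$ otherwise. Then $(I+\operatorname{diag}(t)A)x=0$. But $I+\operatorname{diag}(t)A$ is the matrix $M$ for the measures $t_i\nu_i$. This contradicts Lemma 5. ∎

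Define $N_1=1$ and $N_{k+1}=1+\rho+\rho N_k$. This sequence is increasing, and
$$\tfrac12(1+N_k)=1+\rho+\dots+\rho^{k-1}.$$
We must show that the supremum of $\|K^{-1}\|$ is $N_n$.

**Upper bound.** We prove by induction that, for $k=2,\dots,n$, at least $k$ coordinates of $v$ satisfy $|v_i|\le N_k$.

*The case $k=2$.* By Lemma 5,
$$g:=pv=yMv=\sum_iy_iT_iR_i\in[-1,1].$$
The range of $G$ is $\{x:px=0\}$, so $v=g\mathbf 1-Gh$ for some vector $h$. Then
$$(Av)_i=\rho_ig+\int\big(h_i-(P_\tau h)_i\big)\,\nu_i(d\tau).$$
If $i$ maximizes $h$, then $v_i\ge g\ge-1$ and $(Av)_i\ge\rho_ig\ge-\rho$. By (9), $-1\le v_i\le1+2\rho$.

Symmetrically, if $i$ minimizes $h$, then $-1-2\rho\le v_i\le1$. Since $n\ge2$, the maximizer and minimizer can be chosen distinct. As $N_2=1+2\rho$, this proves the case $k=2$.

*The inductive step.* Let $E$ be a set of $k<n$ coordinates on which $|v_j|\le N_k$. Let $x$ equal $v$ outside $E$ and $0$ on $E$. If $x=0$, we are done. Otherwise Lemma 7 gives $i\notin E$ with $x_i\ne0$ and $x_i(Ax)_i\ge0$. Then
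$$|v_i|\le|x_i+(Ax)_i|=\Big|(1+\rho_i)R_i-\sum_{j\in E}A_{ij}v_j\Big|\le1+\rho+\rho N_k=N_{k+1}.$$
This completes the induction. The case $k=n$ gives $\|v\|\le N_n$.

**Sharpness.** Let $X$ move around the cycle $1\to2\to\dots\to n\to1$, with mean holding time $L^{2i}$ in state $i$. For $i<n$, let $F_i$ be uniform on $[L^{2i+1},2L^{2i+1}]$. Let $F_n$ be uniform on $[1,2]$. Choose the $\lambda_i$ so that every $\rho_i=\rho$.

Let $L\to\infty$. For each fixed $s>0$, we have $P_{sL^{2i+1}}(i,i+1)\to1$ for $i<n$, and $P_s(n,n)\to1$. By bounded convergence, $A\to\rho S$, where $S_{i,i+1}=1$ for $i<n$, $S_{nn}=1$, and all other entries vanish.

Take $v_i=(-1)^{n-i}N_{n-i+1}$. The recursion gives
$$(v+\rho Sv)_i=(-1)^{n-i}(1+\rho)\qquad\text{for all }i.$$
So $\|Kv\|\to1$, while $\|v\|=N_n$. ∎

### 5.2. Upper bounds in (b) and (c)

Let $F$ be the common law, $\bar\tau$ its mean, and $\lambda=\max_i\lambda_i$. The claimed upper bounds increase with $\rho$, so we may assume $\rho=\lambda\bar\tau$. Generate the requests from a rate-$\lambda$ Poisson stream with independent $F$-distributed lengths, keeping a request at time $s$ with probability $\lambda_{X_s}/\lambda$.

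Fix $X_0=i$. Consider two copies of the driver who see the same requests and accept whenever they are open. Driver I starts open. Driver II starts a trip at time 0, with an independent length drawn from $F$. Let $\eta$ be the first time at which both are open.

**The mean of $\eta$.** We use Erlang's formula for general service times [S]. With load $\rho$, the long-run fraction of time an $M/G/k/k$ loss system is empty is
$$\Big(\sum_{j=0}^k\rho^j/j!\Big)^{-1}.$$
For the $M/G/\infty$ queue the fraction is $e^{-\rho}$. By renewal-reward, this fraction also equals $1/(1+\lambda\cdot\text{mean busy period})$.

Every trip of either driver is a customer of the $M/G/\infty$ queue fed by the initial trip and the unthinned stream. So $\eta$ is at most one busy period of that queue, and
$$1+\lambda\,\mathbb E\eta\le e^\rho .\tag{10}$$

If all $\lambda_i$ are equal, there is no thinning. Before $\eta$, at most one driver is open, so each request is taken by the one open driver or is lost. The two drivers therefore act as the servers of an $M/G/2/2$ system, and $\eta$ is one busy period. Hence
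$$1+\lambda\,\mathbb E\eta=1+\rho+\rho^2/2 .\tag{11}$$

**Bounding $v$.** For either driver, let $\ell_s=X_s$ when she is open. When she is busy, let $\ell_s$ be the state in which her current trip began. Consider
$$Z=\int_0^\eta\big(R(\ell_s)-v(X_s)\big)\,ds .$$
This is integrable, since $\mathbb E\eta<\infty$. Every trip begun before the stopping time $\eta$ ends by $\eta$.

We compute $\mathbb EZ$ by the strong Markov property and compensation, as in Lemma 6. While the driver is open in state $j$, the integral accrues directly at rate $R_j-v_j$. The trips she starts contribute at expected rate $\rho_jR_j-(Av)_j$. By (9), these two rates sum to zero.

Thus $\mathbb EZ^{\rm I}=0$. For driver II, only the initial trip contributes:
$$\mathbb EZ^{\rm II}=\frac{\rho_iR_i-(Av)_i}{\lambda_i}=\frac{v_i-R_i}{\lambda_i}.$$
When we subtract, the terms $v(X_s)$ cancel, and we get
$$v_i=R_i+\lambda_i\,\mathbb E\int_0^\eta\big(R(\ell_s^{\rm II})-R(\ell_s^{\rm I})\big)\,ds .$$
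So $\|v\|\le1+2\lambda\,\mathbb E\eta$, which means $b\le1+\lambda\,\mathbb E\eta$. Now apply (10) and (11). ∎

### 5.3. Lower bounds in (b) and (c)

Let all trips have length 1. The same lower bounds hold with atomless laws: one can use the uniform law on $[1-\varepsilon,1+\varepsilon]$, since $K$ is continuous as $\varepsilon\to0$.

Take as states $n$ equally spaced points on a circle of circumference $\Lambda$. Let $X$ step forward at rate $n/\Lambda$. For a bounded function $v$ on the circle with finitely many discontinuities,
$$\mathbb E_x\int_0^1v(X_s)\,ds-\int_x^{x+1}v(u)\,du\longrightarrow0\tag{12}$$
as $n\to\infty$, uniformly over states $x$.

To see this, note that the displacement at time $s$ has mean $s$ and variance $s\Lambda/n$. This proves (12) for continuous $v$. The general case follows by squeezing $v$ between continuous functions whose difference has small integral.

**Part (b).** Take $\Lambda=4/3$ and
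$$v(x)=\begin{cases}e^{\rho x}&x\in[0,\tfrac13],\\ -e^{\rho(x-2/3)}&x\in[\tfrac23,1],\\ 0&\text{otherwise.}\end{cases}$$
Let the arrival rate be $\rho$ on the two arcs and $\rho/n$ elsewhere. For $x\in[0,\frac13]$,
$$v(x)+\rho\int_x^{x+1}v=e^{\rho x}+(e^{\rho/3}-e^{\rho x})-(e^{\rho/3}-1)=1 .$$
Rotation by $2/3$ negates $v$, so the same expression equals $-1$ on the second arc. Off the arcs, $Kv\to0$ uniformly.

Therefore $\|Kv\|\to1/(1+\rho)$, while $\|v\|\to e^{\rho/3}$. It follows that
$$\sup b\ge\tfrac12\big(1+(1+\rho)e^{\rho/3}\big)\ge e^{\rho/3}.$$
The last inequality is equivalent to $e^{-\rho/3}\ge1-\rho$.

**Part (c).** Let every arrival rate be $\rho$. Put
$$\delta=\frac{2\pi}{1+\rho},\qquad\omega=\rho\delta=2\pi-\delta,\qquad\Lambda=\frac{2\pi}\omega,\qquad v(x)=\cos\omega x .$$
Then $v(x)+\rho\int_x^{x+1}v=\operatorname{Re}(\zeta e^{\mathrm i\omega x})$, where
$$\zeta=1+\rho\,\frac{e^{\mathrm i\omega}-1}{\mathrm i\omega}=\frac{e^{-\mathrm i\delta}-1+\mathrm i\delta}{\mathrm i\delta},\qquad|\zeta|\le\frac\delta2 .$$
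By (12), $\limsup\|Kv\|\le\pi/(1+\rho)^2$, while $\|v\|\to1$. Hence
$$\sup b\ge\frac12\Big(1+\frac{(1+\rho)^2}{\pi}\Big)\ge\frac1\pi\Big(1+\rho+\frac{\rho^2}2\Big).\qquad∎$$

### 5.4. Part (d)

For exponential lengths of mean $\bar\tau$,
$$(Av)_i=\lambda_i\int_0^\infty e^{-s/\bar\tau}(P_sv)_i\,ds=\rho_if_i,\qquad\text{where }f=(I-\bar\tau G)^{-1}v .$$
So (9) reads $T_if_i-\bar\tau(Gf)_i=T_iR_i$. Evaluating this at a maximizer and a minimizer of $f$ gives $\|f\|\le1$. Then (9) gives $\|v\|\le1+2\rho$, so $b\le1+\rho$.

For sharpness, take two states of load $\rho$, and let $\alpha\to\infty$ and $\beta\to0$. Then $A\to\rho S$, with $S$ as in §5.1 for $n=2$. The test vector used there gives $b\to1+\rho$. ∎

## 6. Proof of Theorem 4

**(i)** The linear program is feasible, since a large constant vector satisfies it. It is also bounded below by zero. Let $v$ be an optimal solution.

Scale down the rule (1) by setting
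$$\hat w_i=\frac{R_i}{(Kv)_i}\,w_i^v,$$
with $0/0=0$. Then $R(\hat w)=R$ and $\hat w\le w^v$. Hence $J^*(\hat w)\le J^*(w^v)=pv$.

By linear programming duality, there is a row vector $x\ge0$ with
$$xM\le p,\qquad\sum_ix_iT_iR_i=pv .$$
Put $y'=p-xA$, so that $y'\ge x$. Define a blind policy by $\sigma_i=x_i/y_i'\in[0,1]$, again with $0/0=0$. Then
$$y'M^\sigma=y'+y'\operatorname{diag}(\sigma)A=y'+xA=p,$$
so $y'=y^\sigma$. By (4), this policy earns $\sum_ix_iT_iR_i=pv$ under every rule $w$ with target $R$. For every such $w$, therefore,
$$J^*(w)\ge J_{\rm blind}(R)\ge pv\ge J^*(\hat w).$$
Taking $w=\hat w$ shows that the last three quantities are equal, and that $\hat w$ attains the minimum.

If accepting everything is optimal among blind policies, it earns $J^*(\hat w)$, so $\hat w$ is IC. The converse is immediate.

**(ii)** Formula (8) for $(K^{-1}R)_1$ holds for every vector $R$. Applying it to the second column of $K$ gives $C^*=K_{12}/K_{22}$.

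Take $v=(0,\ R_2/K_{22})^\top$. Then $Kv=(C^*R_2,\ R_2)^\top$ and $c_1^v=v_2\phi$. By the choice of $t^*$,
$$v_2\int_0^{t^*}\phi\,d\nu_1=T_1R_1 .\tag{13}$$

Let $w$ be any rule with target $R$, and let $\sigma$ be stationary with $\sigma_2\equiv1$. The state-2 term in (3) vanishes, so
$$J(w,\sigma)=pv+y_1^\sigma\int\sigma_1\,(w_1-v_2\phi)\,d\nu_1 .\tag{14}$$
Taking $\sigma_1\equiv0$ shows that $J^*(w)\ge pv$.

Now consider the particular rule
$$w_1=v_2\,\phi\,\mathbf 1_{(0,t^*]},\qquad w_2=w_2^v .$$
It has target $R$ by (13). It is at most $w^v$, so $J^*(w)\le pv$, and it attains the minimum in (i). By (14), the policy with cutoff $t^*$ earns $pv$ and is therefore optimal. This rule is discontinuous at $t^*$, and it leaves the driver indifferent about the non-surge trips she accepts.

Finally, let $w$ be any rule with target $R$, and let $\sigma$ be an optimal stationary policy with $\sigma_2\equiv1$. The integral in (14) is then nonnegative, so
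$$v_2\int\sigma_1\phi\,d\nu_1\le\int\sigma_1w_1\,d\nu_1\le T_1R_1 .$$
Put $\Delta=\sigma_1-\mathbf 1_{(0,t^*]}$. By (13), $\int\Delta\,\phi\,dF_1\le0$. Since $\phi$ is increasing, $\Delta\cdot(\phi-\phi(t^*))\ge0$ pointwise. Hence
$$\phi(t^*)\int\Delta\,dF_1\le\int\Delta\,\phi\,dF_1\le0 .$$
As $\phi(t^*)>0$, this gives $\int\sigma_1\,dF_1\le F_1(t^*)$. ∎

## 7. Scope

As in [GN], the model has one driver, exogenous demand, and no spatial structure. Theorems 1, 2, 3(a), 3(d) and 4 are exact. Theorem 3(b) and 3(c) establish exponential and quadratic growth in $\rho$, but the best constants there remain open.
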